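# Topological recursion in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological recursion attaches to a spectral curve a family of differentials $\omega_{g,n}$ and of numbers $F_g$, which count maps, coverings or curves of genus $g$ in many models. The recursion takes superpolynomial time in $g$, and polynomial algorithms have so far been designed model by model. We give one algorithm that runs in polynomial time for every compact spectral curve with simple ramification, whatever its genus.

The algorithm evaluates a determinant of size $O(g)$, which we derive from the KP hierarchy and Fay's identity. The exponent of the running time grows with the genus of the spectral curve. Some dependence of this kind is unavoidable: when this genus is part of the input, computing $F_g$ is #P-hard.

## 1. Introduction

*Topological recursion* was formulated by Eynard and Orantin [EO] as an abstract version of the equations that count maps on surfaces. Its input is a *spectral curve*, that is, a Riemann surface with a few differentials on it. Its output consists of multidifferentials $\omega_{g,n}$ and numbers $F_g$. Suitable curves give the generating functions of maps of genus $g$, with or without an Ising model [E16], and the Gromov–Witten potentials of toric Calabi–Yau threefolds [BKMP, FLZ].

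As an algorithm, the recursion is slow, because it trades genus for marked points. In order to compute $\omega_{g,1}$ it calls $\omega_{0,g+1}$. Even for the simplest curve, the nonzero coefficients of this differential are indexed, up to symmetry, by the partitions of $g-2$. For a fixed curve, storing each symmetric coefficient once gives a cost $e^{O(\sqrt g)}$, and we know of no better general bound in the literature.

Particular models admit much faster methods. The KP and Toda hierarchies give recurrence relations for triangulations [GJ], for general maps [CC] and for several bipartite families [L, Bo]. Related methods apply to Weil–Petersson volumes [Zo] and to intersection numbers [BDY]. Determinantal formulae can be used when a linear differential system underlying the model is known [BeE], and closed formulae exist when exchanging $x$ and $y$ trivializes the recursion [A1]. For some curves of positive genus, physicists integrate the holomorphic anomaly equations, using boundary conditions that depend on the model [HKR].

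Recently, Bousquet-Mélou, Carrance and Louf [BCL] added the Ising model on cubic maps to this list. They transform its series into a specialization of a solution of the KP hierarchy. The derivatives that this specialization destroys are then recovered by differential operators in finitely many variables. The outcome is a polynomial time substitute for topological recursion in that model.

This leaves open whether such speed-ups reflect special features of the models, or whether topological recursion can always be carried out in polynomial time. Our first result answers this question. Precise definitions are given in Section 2.

**Theorem 1.1.** *Consider a spectral curve of genus $G$ with $N$ ramification points.*

1. *Let $\chi=2g-2+n>0$. Any coefficient of $\omega_{g,n}$, or $F_g$ if $n=0$, can be computed in*
$$O\big(3^nN^3\chi^{2G+8}\big)$$
*arithmetic operations from the Taylor coefficients of order $O(\chi)$ of some series attached to the curve. The implied constant depends on $G$ only.*
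2. *Let $\Bbbk\subset\mathbb C$ be a finitely generated field over which the curve is defined. There exist $c_1,\dots,c_m$, algebraic over $\Bbbk$, with the following property. For each fixed $n$, a Turing machine computes $F_g$ and all coefficients of $\omega_{g,n}$, as polynomials in $c_1,\dots,c_m$ with rational coefficients, in time polynomial in $g$.*

For a curve of genus $0$, for instance, the algorithm evaluates the identity
$$\exp\Big(\sum_{g\ge2}\hbar^{2g-2}F_g\Big)=\det(1+AM).$$
Here $A$ is built from the asymptotic series of the Airy function and $M$ from Taylor coefficients of the curve. Only $O(gN)$ rows and columns matter for $F_g$.

Our second result shows that one cannot obtain a bound polynomial in both $g$ and $G$, unless all problems of #P can be solved in polynomial time.

**Theorem 1.2.** *Computing $F_g$ is #P-hard when the spectral curve is part of the input. This holds even for hyperelliptic curves over $\mathbb Q$, with $g$ and $G$ written in unary.*

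Our approach carries the strategy of [BCL] over to arbitrary curves. We apply to the generating function of the $\omega_{g,n}$ an invertible transformation, after which the KP hierarchy expresses it as a determinant. To undo this transformation we need derivatives in only $G$ directions, so that keeping $G$ extra variables is enough.

The link between topological recursion and the KP hierarchy is not ours. Borot and Eynard [BoE] conjectured that the recursion becomes KP integrable once it is corrected by a theta function. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved this, first in genus $0$ [A2] and then in general [A3, A4]. Theorem 3.3 below is an explicit determinantal form of their result. We prove it directly, by combining the operator formalism of [KO] with the classical reading of Fay's identity as a Wick formula [R]. The contributions of this paper are the algorithm, including the removal of the theta function, and the two complexity theorems.

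Section 2 collects the definitions and the known results that we use. We establish the determinant formula in Section 3, and deduce Theorem 1.1 in Section 4. Section 5 describes three special cases. Theorem 1.2 is proved in Section 6, and Section 7 checks the first terms of our formula against the recursion.

## 2. Spectral curves and the KP hierarchy

### 2.1. Definitions

A *spectral curve* consists of:

- a compact connected Riemann surface $\Sigma$, of genus $G$;
- two meromorphic differentials $dx$ and $dy$ on $\Sigma$;
- a symmetric meromorphic bidifferential $B$, holomorphic off the diagonal, such that $B-\frac{dz\,dw}{(z-w)^2}$ is holomorphic in any local coordinate.

No condition is imposed on the periods of $B$. We assume that the zeros $p_1,\dots,p_N$ of $dx$, called *ramification points*, are simple, and that $dy$ is holomorphic and nonzero at each of them. On a small disc $U_a$ around $p_a$, we choose primitives $x,y$ and a coordinate $\zeta$ such that
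$$x=\zeta^2/2,\qquad y=\sum_{k\ge1}y_{a,k}\zeta^k,\qquad y_{a,1}\neq0 .$$
Points of the discs are identified with their coordinates.

Set $\omega_{0,2}=B$. For $2g-1+n>0$ and $Z=\{z_1,\dots,z_n\}$, define
$$\omega_{g,n+1}(z_0,Z)=\sum_a\operatorname*{Res}_{\zeta\to p_a}\frac{\int_{-\zeta}^{\zeta}B(z_0,\cdot)}{2\big(y(-\zeta)-y(\zeta)\big)dx}\Big(\omega_{g-1,n+2}(\zeta,-\zeta,Z)+\sum\omega_{g_1,1+|Z_1|}(\zeta,Z_1)\,\omega_{g_2,1+|Z_2|}(-\zeta,Z_2)\Big).\tag{1}$$
The inner sum runs over $g_1+g_2=g$ and $Z_1\sqcup Z_2=Z$, with the terms containing $\omega_{0,1}$ omitted. For $g\ge2$, let
$$F_g=\frac1{2g-2}\sum_a\operatorname*{Res}_{p_a}\Big(\int y\,dx\Big)\,\omega_{g,1}.$$
Other conventions in use differ from this one by signs.

We use variables $t=(t_{a,k})$, with $1\le a\le N$ and $k\ge1$, and give $t_{a,k}$ the *weight* $k$. To a differential $\alpha$ that is holomorphic near the $p_a$, we attach a vector $\langle\alpha\rangle$ by
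$$\int_0^\zeta\alpha=\sum_{k\ge1}\langle\alpha\rangle_{a,k}\,\zeta^k\qquad\text{near }p_a .$$
We write $\partial_\alpha$ for the derivative with respect to $t$ in the direction $\langle\alpha\rangle$, and set $\xi_{a,k}(z)=\langle B(\cdot,z)\rangle_{a,k}$.

For $z\in U_a$ and $w\in U_b$, let
$$C(z,w)=\frac{\delta_{ab}}{z-w},\qquad B^{\rm reg}=B-\frac{\delta_{ab}\,dz\,dw}{(z-w)^2},\qquad \int_0^z\!\!\int_0^wB^{\rm reg}=\sum_{k,l\ge1}B_{ak,bl}\,z^kw^l .$$

### 2.2. The generating function

The Witten–Kontsevich series is
$$\tau(t_1,t_2,\dots;\hbar)=\exp\Bigg(\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{d_1,\dots,d_n}\int_{\overline{\mathcal M}_{g,n}}\prod_{i}\psi_i^{d_i}\ \prod_i(2d_i+1)!!\,t_{2d_i+1}\Bigg).$$
It starts with $1+\hbar(t_1^3/6+t_3/8)$. Since $\sum d_i=3g-3+n$, its coefficient of $\hbar^k$ is a homogeneous polynomial of weight $3k$. We place one copy of it at each ramification point, and define
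$$\tau_a=\tau(t_{a,1},t_{a,2},\dots;\hbar/y_{a,1}),\qquad \mathcal W=\exp\Big(\frac12\sum B_{ak,bl}\frac{\partial^2}{\partial t_{a,k}\partial t_{b,l}}\Big),\qquad \mathcal Z(t)=\mathcal W\prod_a\tau_a .$$

Let $\rho$ be the vector with $\rho_{a,k}=y_{a,k-2}/k$ for odd $k\ge5$, and $\rho_{a,k}=0$ otherwise. Differentiation does not increase weights, and $\rho$ is supported on weights at least $5$. Hence:

> $(\ast)$ The coefficient of $\hbar^k$ in $\mathcal Z$, or in $\log\mathcal Z$, has weight at most $3k$. After the substitution $t\mapsto t-\lambda\rho$, its degree in $\lambda$ is at most $3k/5$.

In particular we can set $\lambda=1/\hbar$. The following theorem is the graph expansion of Eynard [E14] and of Dunin-Barkowski, Orantin, Shadrin and Spitz [DOSS], written with operators as in [KO]. Its case $n=0$ follows from the case $n=1$ by the dilaton equation.

**Theorem 2.1.** *We have*
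$$\log\mathcal Z(t-\rho/\hbar)=\sum_{2g-2+n>0}\hbar^{2g-2+n}F_{g,n}(t),$$
*where $F_{g,n}$ is a homogeneous polynomial of degree $n$. Moreover $F_{g,0}=F_g$, and for $n\geq1$,*
$$\omega_{g,n}(z_1,\dots,z_n)=\sum_{a_i,k_i}\frac{\partial^nF_{g,n}}{\partial t_{a_1,k_1}\cdots\partial t_{a_n,k_n}}\ \prod_{i=1}^n\xi_{a_i,k_i}(z_i).\tag{2}$$

The derivatives in (2) are what we call the *coefficients* of $\omega_{g,n}$. By $(\ast)$, they vanish unless $\sum k_i\le3(2g-2+n)$.

### 2.3. The KP hierarchy in determinantal form

Let $s_\mu(t)$ be the Schur function of a partition $\mu$, with power sums $kt_k$. We write partitions in Frobenius notation, so that $(i|j)$ is a hook. With $\varphi(z)=\sum_kt_kz^k$, two classical identities [M, Ch. I.3] read
$$\frac{e^{\varphi(z)-\varphi(w)}-1}{z-w}=\sum_{i,j\ge0}(-1)^js_{(i|j)}z^iw^j,\qquad s_{(i_1,\dots,i_r|j_1,\dots,j_r)}=\det\big(s_{(i_k|j_l)}\big).\tag{3}$$

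By Kontsevich's theorem [K], $\tau$ is a tau function of the KP hierarchy. For a series with constant term $1$, this means that the Schur coefficients obey the same determinant rule as in (3); see [HB]. The hook coefficients of $\tau$ were determined by Zhou [Zh]; see also [BY]. We state these facts together. Let
$$f_0(z)=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\Big(\frac{\hbar z^3}{288}\Big)^k,\qquad f_1(z)=\sum_{k\ge0}\frac{1+6k}{1-6k}\cdot\frac{(6k)!}{(3k)!\,(2k)!}\Big(\frac{\hbar z^3}{288}\Big)^k .$$

**Theorem 2.2.** *Write $\tau=\sum_\mu\kappa_\mu s_\mu$. Then $\kappa_{(i_1,\dots,i_r|j_1,\dots,j_r)}=\det(\kappa_{(i_k|j_l)})$, and*
$$\sum_{i,j\ge0}(-1)^j\kappa_{(i|j)}z^iw^j=\frac{zf_0(z)f_1(-w)+wf_1(z)f_0(-w)-z-w}{z^2-w^2}=\frac{\hbar}{24}(5z^2-7zw+5w^2)+O(\hbar^2).\tag{4}$$

Our matrices have rows and columns indexed by the pairs $(a,i)$, with $1\le a\le N$ and $i\ge0$. Let $A$ and $H(t)$ be the block diagonal matrices with entries
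$$A_{(a,j),(a,i)}=(-1)^j\kappa_{(i|j)}\big|_{\hbar\to\hbar/y_{a,1}},\qquad H_{(a,i),(a,j)}=(-1)^js_{(i|j)}(t_{a,1},t_{a,2},\dots).$$
The entry $A_{(a,j),(a,i)}$ is a constant times $\hbar^{(i+j+1)/3}$, and vanishes if this exponent is not an integer. Thus, modulo $\hbar^{K+1}$, the matrix $A$ is supported on $i,j<3K$.

For any matrix $X$, the series $\det(1+AX)$ is therefore well defined. The Cauchy–Binet formula gives
$$\det(1+AX)=\sum_{|I|=|J|}\det A_{J,I}\,\det X_{I,J},\tag{5}$$
where $I$ and $J$ are finite sets of indices. Combining (5) with (3) and Theorem 2.2, block by block, we obtain
$$\prod_a\tau_a=\det\big(1+AH(t)\big).\tag{6}$$

## 3. A determinant for topological recursion

The operator $\mathcal W$ does not preserve the form (6) when $G>0$. We show in this section that it does so after multiplication by an operator that involves only $G$ derivations.

### 3.1. From the discs to the curve

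Fix a basis $\eta=(\eta_1,\dots,\eta_G)$ of holomorphic differentials. We need the following facts from Fay's book [F, Ch. II].

Let $E$ be the prime form and $B_0=d_zd_w\log E(z,w)$. The form $B-B_0$ is holomorphic and symmetric, so that $B=B_0+\sum b_{kl}\eta_k\eta_l$ for a symmetric matrix $b$.

There exists an even characteristic whose theta function does not vanish at $0$. We denote this function by $\theta$, written in the coordinates given by $\eta$. The associated *Szegő kernel* is
$$S(z,w)=\frac{\theta\big(\int_w^z\eta\big)}{\theta(0)\,E(z,w)}.$$
It is a meromorphic section of $L\boxtimes L$, where $L$ is a square root of the canonical bundle with no nonzero holomorphic section. Its only pole is on the diagonal. On each disc we trivialize $L$ by a choice of $\sqrt{d\zeta}$, and then $S-C$ is holomorphic.

Fay's identity [F, Cor. 2.19] states that
$$\det\big(S(z_i,w_j)\big)=\frac{\theta\big(\sum_i\int_{w_i}^{z_i}\eta\big)}{\theta(0)}\cdot\frac{\prod_{i<j}E(z_i,z_j)E(w_j,w_i)}{\prod_{i,j}E(z_i,w_j)}.\tag{7}$$
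We introduce the following power series in $v=(v_1,\dots,v_G)$, which has constant term $1$:
$$\Theta(v)=\frac{\theta(v)}{\theta(0)}\exp\Big(-\frac12\sum b_{kl}v_kv_l\Big).$$
When $G=0$, we have $\Theta=1$ and (7) is Cauchy's determinant.

The next lemma holds for any collection of small disjoint coordinate discs on $\Sigma$.

**Lemma 3.1.** *Suppose that, for each $i\le r$, the points $z_i$ and $w_i$ lie in the same disc. Then*
$$\det\big(S(z_i,w_j)\big)=\Theta\Big(\sum_i\int_{w_i}^{z_i}\eta\Big)\exp\Big(\frac12\sum_{i,j}\int_{w_i}^{z_i}\!\!\int_{w_j}^{z_j}B^{\rm reg}\Big)\det\big(C(z_i,w_j)\big),$$
*where all paths stay inside the discs.*

*Proof.* Let $\beta_{ij}=\int_{w_i}^{z_i}\int_{w_j}^{z_j}B_0^{\rm reg}$. For $z,w$ in one disc, set $f(z,w)=\log\frac{E(z,w)}{z-w}$. This function is symmetric, vanishes on the diagonal, and satisfies $d_zd_wf=B_0^{\rm reg}$. Hence $\beta_{ii}=-2f(z_i,w_i)$, that is,
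$$\frac1{E(z_i,w_i)}=\frac{e^{\beta_{ii}/2}}{z_i-w_i}.$$
For $i<j$, integrating $d_zd_w\log E$ gives
$$\frac{E(z_i,z_j)E(w_j,w_i)}{E(z_i,w_j)E(z_j,w_i)}=e^{\beta_{ij}}\times\begin{cases}\dfrac{(z_i-z_j)(w_j-w_i)}{(z_i-w_j)(z_j-w_i)}&\text{if the two pairs share a disc,}\\[2mm]1&\text{otherwise.}\end{cases}$$
By Cauchy's determinant, applied in each disc, the product of prime forms in (7) is thus $\exp(\frac12\sum_{i,j}\beta_{ij})\det(C(z_i,w_j))$.

Finally, with $v=\sum_i\int_{w_i}^{z_i}\eta$, replacing $B_0$ by $B$ adds $\sum b_{kl}v_kv_l$ to $\sum_{i,j}\beta_{ij}$. The exponential factor in $\Theta$ compensates for this. ∎

### 3.2. The determinant

For $z\in U_a$, write $\varphi(z)=\sum_kt_{a,k}z^k$. We define a matrix $M(t)$ by
$$e^{\varphi(z)-\varphi(w)}S(z,w)-C(z,w)=\sum_{i,j\ge0}M_{(a,i),(b,j)}\,z^iw^j\qquad(z\in U_a,\ w\in U_b).\tag{8}$$
Its entries are polynomials in $t$. By (3), replacing $S$ by $C$ in this definition gives the matrix $H$. Let
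$$\mathcal T=\Theta(\partial_{\eta_1},\dots,\partial_{\eta_G})\,\mathcal W .$$
This operator is well defined on polynomials in $t$.

We say that two finite families of points, or of indices $(a,i)$, are *balanced* if they have the same number of elements attached to each disc.

**Proposition 3.2.** *If $I$ and $J$ are balanced sets of indices, then $\mathcal T\det H_{I,J}=\det M_{I,J}$.*

*Proof.* Take balanced families $z_1,\dots,z_r$ and $w_1,\dots,w_r$, and consider the matrices
$$X=\big(e^{\varphi(z_i)-\varphi(w_j)}C(z_i,w_j)\big),\qquad X'=\big(e^{\varphi(z_i)-\varphi(w_j)}S(z_i,w_j)\big),\qquad X_0=\big(C(z_i,w_j)\big).$$
All identities below hold between power series in the $z_i$ and $w_j$, once the denominators $z_i-w_j$ are cleared.

We first show that
$$\mathcal T\det X=\det X'.\tag{9}$$
After permuting columns, we may assume that $z_i$ and $w_i$ lie in the same disc. Let $V=\exp\sum_i(\varphi(z_i)-\varphi(w_i))$. Then $\det X=V\det X_0$ and $\det X'=V\det(S(z_i,w_j))$.

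The derivative $\partial/\partial t_{a,k}$ multiplies $V$ by $\sum(z_i^k-w_i^k)$, where the sum runs over the pairs lying in $U_a$. Therefore
$$\partial_{\eta_k}V=\Big(\sum_i\int_{w_i}^{z_i}\eta_k\Big)V,\qquad \mathcal WV=\exp\Big(\frac12\sum_{i,j}\int_{w_i}^{z_i}\!\!\int_{w_j}^{z_j}B^{\rm reg}\Big)V,$$
and (9) follows from Lemma 3.1.

Next, expand $\det(X-X_0)$ as a signed sum of minors of $X$, each multiplied by the complementary minor of $X_0$. A minor of $X_0$ vanishes unless its rows and columns are balanced. In that case the rows and columns of the complementary minor of $X$ are balanced too, and (9) applies to this minor. As $X_0$ does not depend on $t$, we obtain
$$\mathcal T\det(X-X_0)=\det(X'-X_0).$$
The entries of $X-X_0$ and $X'-X_0$ are the generating functions of $H$ and $M$, respectively. Extracting the coefficient of a monomial in the $z_i$ and $w_j$ gives the proposition. ∎

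**Theorem 3.3.** *For every spectral curve,*
$$\Theta(\partial_{\eta_1},\dots,\partial_{\eta_G})\,\mathcal Z(t)=\det\big(1+AM(t)\big).$$
*Consequently, if $u=(u_1,\dots,u_G)$ are new variables,*
$$\mathcal Z(t)=\bigg[\frac1{\Theta(\partial_u)}\det\Big(1+A\,M\big(t+\textstyle\sum_ku_k\langle\eta_k\rangle\big)\Big)\bigg]_{u=0}.\tag{10}$$

*Proof.* By (6), the left-hand side of the first identity is $\mathcal T\det(1+AH)$. Expand this determinant by (5). Since $A$ is block diagonal, only balanced pairs $(I,J)$ contribute. Proposition 3.2 replaces $H$ by $M$ in each term, and (5) sums the result to $\det(1+AM)$.

After the substitution $t\mapsto t+\sum u_k\langle\eta_k\rangle$, the derivation $\partial_{\eta_k}$ becomes $\partial/\partial u_k$. Each coefficient in $\hbar$ is a polynomial in $u$. As $\Theta(0)=1$, the operator $\Theta(\partial_u)$ is invertible on polynomials, and its inverse is given by the series $1/\Theta$. This proves (10). ∎

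## 4. Effective calculation

### 4.1. The algorithm

The following proposition implies the first part of Theorem 1.1, by taking coordinate vectors for the $\alpha_j$.

**Proposition 4.1.** *Let $\alpha_1,\dots,\alpha_r$ be vectors in the space of the variables $t$. Let $n=n_1+\dots+n_r$ and $\chi=2g-2+n>0$. The number $\partial_{\alpha_1}^{n_1}\cdots\partial_{\alpha_r}^{n_r}F_{g,n}$ can be computed in*
$$O\big(\nu N^3\chi^{2G+8}\big)$$
*ring operations, where $\nu=\prod_j\binom{n_j+2}2\le3^n$. The computation uses rational constants and the following input:*

- *the numbers $1/y_{a,1}$;*
- *the Taylor coefficients of order at most $15\chi$ of $y$, $\eta$, $S-C$ and $\Theta$;*
- *the entries of the $\alpha_j$ of weight at most $15\chi$.*

*Proof.* Let $K=\lfloor5\chi/2\rfloor$. We work in the quotient $\mathcal R$ of $\mathbb C[\hbar,\lambda,u,\varepsilon_1,\dots,\varepsilon_r]$ by $\hbar^{K+1}$, the $\varepsilon_j^{n_j+1}$, and all monomials of degree greater than $3K$ in $(\lambda,u)$. A naive multiplication in $\mathcal R$ costs $O(\nu K^{2G+4})$ operations. Set
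$$t=-\lambda\rho+\sum_ku_k\langle\eta_k\rangle+\sum_j\varepsilon_j\alpha_j ,$$
and perform the following steps.

1. Compute the entries of $A$ and $M(t)$ with $i,j<3K$, from (4) and (8).
2. Compute
$$\Delta=\det(1+AM)=\exp\sum_{k=1}^K\frac{(-1)^{k-1}}k\operatorname{tr}(AM)^k .$$
3. Expand $1/\Theta(v)=\sum_\gamma e_\gamma v^\gamma$ up to order $3K$, and form $\Delta_0=\sum_\gamma e_\gamma\,\gamma!\,[u^\gamma]\Delta$.
4. Return
$$n_1!\cdots n_r!\sum_{k-l=\chi}\big[\hbar^k\lambda^l\varepsilon_1^{n_1}\cdots\varepsilon_r^{n_r}\big]\log\Delta_0 .$$

Let us check that the output is correct. The formula of Step 2 holds because $\hbar$ divides $A$. By Theorem 3.3 and $(\ast)$, the coefficient of $\hbar^k$ in $\det(1+AM(t))$ has weight at most $3k$ in $t$. For $k\le K$, it thus has degree at most $3K$ in $(\lambda,u)$, so that the truncation in these variables loses nothing.

By (10), $\Delta_0$ is then the image in $\mathcal R$ of $\mathcal Z(-\lambda\rho+\sum\varepsilon_j\alpha_j)$. By $(\ast)$, the pairs $(k,l)$ that contribute to $\hbar^\chi$ when $\lambda=1/\hbar$ satisfy $l\le3k/5$, and hence $k\le K$. Theorem 2.1 now identifies the output with the required derivative.

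Step 1 needs the series $e^{\pm\varphi}$ to order $6K\le 15\chi$ in each disc, and $O(N^2)$ products of bivariate series truncated at that order. This takes $O(N^2K^4)$ operations in $\mathcal R$. Step 2 consists mainly of $K$ products of matrices of size $3KN$, which take $O(N^3K^4)$ operations in $\mathcal R$. The last two steps cost less. The announced bound follows. ∎

**Remark 4.2.** Taking $\alpha_j=(\xi_{a,k}(z_j))_{a,k}$ evaluates $\omega_{g,n}$ at given points. If the number $r$ of distinct points is bounded, the cost is polynomial in both $g$ and $n$.

### 4.2. Bit complexity

Two things remain to be shown: that the numbers handled by the algorithm stay small, and that its input can be produced quickly.

Consider a straight-line program using $+$, $-$ and $\times$, in which rational constants count as inputs. Its *formal degree* is the largest degree of a gate. Inputs have degree $1$, a product adds degrees, and a sum takes their maximum. Polynomials are stored as dense lists of coefficients.

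**Lemma 4.3.** *Fix $m$. A program of length $\ell$ and formal degree $d$, with inputs in $\mathbb Q[X_1,\dots,X_m]$ of total bit size $\sigma$, can be executed in time polynomial in $\ell$, $d$ and $\sigma$.*

*Proof.* Let $q\le2^\sigma$ be a common denominator of the inputs. Let $\Gamma=2^{O(\sigma)}$, with $\Gamma\geq1$, bound the sum of the absolute values of the coefficients of each input. Suppose that the $j$th gate has degree $d'$. By induction on $j$, its value has degree at most $d'\sigma$ and denominator dividing $q^{d'}$, and the absolute values of its coefficients sum to at most $(2^j\Gamma)^{d'}$. Since $m$ is fixed, all values have polynomial size. ∎

Call a power series in a fixed number of variables *effective* if there exist $c_1,\dots,c_m$, algebraic over $\Bbbk$, such that its coefficients of order at most $k$ can be computed as elements of $\mathbb Q[c_1,\dots,c_m]$ in time polynomial in $k$. By Lemma 4.3, effectiveness is preserved by:

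- sums, products, derivatives, primitives, and exact division by $z-w$;
- composition with series that have no constant term, which covers exponentials, and also inverses and square roots of units once finitely many constants are adjoined;
- solving a system $z=f(v,z)$, where $f$ has no constant term and no term linear in $z$ alone.

In the last case one computes $z$ order by order, and the coefficients of order $k$ have formal degree at most $2k-1$ in those of $f$. After adjoining the entries of an inverse Jacobian matrix, this case covers the implicit and inverse function theorems.

**Lemma 4.4.** *Choose $\eta$ to be defined over $\overline\Bbbk$. The expansions of $y$, $\eta$ and $S-C$ in the coordinates $\zeta$, and the series $\Theta$, are effective.*

*Proof.* Let $p$ be a point defined over $\overline\Bbbk$, and let $z$ be a rational function that is a local parameter at $p$. Near $p$, the curve is smooth and affine, and its coordinate functions solve a polynomial system in $z$ with invertible Jacobian. Their expansions are therefore effective.

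A rational function on $\Sigma\times\Sigma$ that is defined over $\overline\Bbbk$ and regular at $(p,p')$ is a quotient of two polynomials in such coordinate functions, with a denominator that is nonzero at $(p,p')$. So its expansion is effective too. This applies to $dx/dz$, $dy/dz$ and $\eta_k/dz$. It also applies to $B/(dz\,dw)$, multiplied by $(z-w)^2$ when $p=p'$.

The bundle $L$ is defined over $\overline\Bbbk$. Since it has no holomorphic section, $S$ is characterized by its polar part, and is defined over $\overline\Bbbk$ as well. Choose rational sections $s,s'$ of $L$ that are regular and nonzero at $p,p'$. Then $S/(s(z)s'(w))$ is a rational function, and $s/\sqrt{dz}$ is the square root of a rational unit. Hence $S/\sqrt{dz\,dw}$, multiplied by $z-w$ when $p=p'$, is effective.

At $p=p_a$, the series $x$ is a primitive of $dx$, and $\zeta=\sqrt{2x}$ is $z$ times the square root of a unit. Both $\zeta(z)$ and its inverse $z(\zeta)$ are thus effective. Changing coordinates and subtracting the pole proves the claim for $y$, $\eta$ and $S-C$.

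For $\Theta$, choose $G$ distinct points over $\overline\Bbbk$ at which the matrix of values of the $\eta_k$ is invertible, with rational local parameters $z_1,\dots,z_G$. Apply Lemma 3.1 to discs around these points, taking for $w_i$ the centre of the $i$th disc. This gives
$$\Theta\Big(\sum_i\int_{w_i}^{z_i}\eta\Big)=\det\big(z_i\,S(z_i,w_j)\big)\,\exp\Big(-\frac12\sum_{i,j}\int_{w_i}^{z_i}\!\!\int_{w_j}^{z_j}B^{\rm reg}\Big).$$
The right-hand side is an effective series in $z_1,\dots,z_G$. The map $z\mapsto\sum_i\int_{w_i}^{z_i}\eta$ is effective and has an invertible Jacobian at $0$. Composing with its inverse shows that $\Theta$ is effective. ∎

*Proof of Theorem 1.1.* Only the second part remains. For fixed $n$, there are at most $(3\chi N)^n$ coefficients to compute. Each of them is given by the program of Proposition 4.1, which has polynomial length.

The entries of $A$ and $M$ have formal degree polynomial in $K$, when the exponentials in (8) are expanded by their Taylor series. Steps 2 to 4 apply a bounded number of sums of products, each product having $O(K)$ factors. So the whole program has polynomial formal degree.

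Its input is computed in polynomial time by Lemma 4.4, using finitely many constants, to which we adjoin the $1/y_{a,1}$. Lemma 4.3 concludes the proof. ∎

## 5. Three special cases

### 5.1. Rational curves

Let $\Sigma$ be the Riemann sphere, with a global coordinate $z$, and write $z=z_a(\zeta)$ near $p_a$. Then $\Theta=1$, and on $U_a\times U_b$,
$$S(\zeta,\zeta')=\frac{\sqrt{z_a'(\zeta)}\sqrt{z_b'(\zeta')}}{z_a(\zeta)-z_b(\zeta')}.$$
Step 3 of the algorithm disappears. Setting $t=-\rho/\hbar$ in Theorem 3.3 gives the identity displayed in the introduction, with $M=M(-\rho/\hbar)$.

### 5.2. Elliptic curves

Let $\Sigma=\mathbb C/\Lambda$, with $\eta=dz$ and $B=(\wp(z-w)+c)\,dz\,dw$. If $e_1$ is the value of $\wp$ at a half-period, we can take
$$S=\sqrt{\wp(z-w)-e_1}\,\sqrt{dz\,dw},\qquad\Theta(v)=\sigma(v)\sqrt{\wp(v)-e_1}\;e^{-cv^2/2},$$
where $\wp$ and $\sigma$ are the Weierstrass functions. A single extra variable $u$ is needed.

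### 5.3. Families of curves

In enumerative problems the curve depends on parameters, such as the weights of edges and vertices.

**Corollary 5.1.** *Consider an algebraic family of spectral curves over an irreducible variety defined over $\overline{\mathbb Q}$. For fixed $n$, the numbers $F_g$ and the coefficients of $\omega_{g,n}$ can be computed in time polynomial in $g$, as polynomials in finitely many fixed algebraic functions of the parameters.*

*Proof.* Apply Theorem 1.1 to a generic complex point of the variety. The recursion (1) performs only algebraic operations on Taylor coefficients, so its outputs are algebraic functions of the parameters. An algebraic identity that holds at a generic point holds identically. ∎

If $B$ is normalized by its periods, we write it as a fixed algebraic bidifferential plus $\sum b_{kl}\eta_k\eta_l$, and count the $b_{kl}$ among the parameters.

The corollary thus applies to the mirror curve of any toric Calabi–Yau threefold, with generic framing [BKMP, FLZ], and it requires no boundary condition. It also applies to the curves of the Ising model with bounded degrees [E16] and of chains of matrices [EP], whenever the generic member has the ramification assumed in Section 2.1. In each case the output is a closed form for the whole generating function in genus $g$.

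## 6. A lower bound

We now prove Theorem 1.2. Let $R(x)=\prod_{a=1}^{2G+2}(x-a)=\sum r_kx^k$, and consider the curve $Y^2=R(x)$. Its ramification points are the $2G+2$ points $p_a=(a,0)$.

For $1\le k\le G$, let $\ell_k$ be the polynomial of degree less than $G$ such that $\ell_k(a)=\delta_{ka}$ for $1\le a\le G$. Set $\eta_k=\ell_k(x)\,dx/Y$. Given a symmetric rational matrix $b$ and a polynomial $Q\in\mathbb Q[x]$ with no root in $\{1,\dots,2G+2\}$, define
$$y=Y\,Q(x),\qquad B=B_R+\sum b_{kl}\eta_k\eta_l ,$$
where
$$B_R=\frac{2YY'+\sum_{k=0}^{G+1}(xx')^k\big(2r_{2k}+r_{2k+1}(x+x')\big)}{4(x-x')^2}\cdot\frac{dx\,dx'}{YY'}$$
is the classical Kleinian bidifferential [Ba].

This is a spectral curve. The numbers $F_g$ are rational, as one sees by taking the residues of (1) in the coordinate $Y$. We show that computing $F_g$ from $(g,G,Q,b)$ is #P-hard under polynomial time Turing reductions.

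Let $\gamma_a=4/(R'(a)^2Q(a))$, and
$$P(u)=\frac16\sum_{a=1}^{2G+2}\gamma_a\Big(\sum_ku_k\ell_k(a)\Big)^3,\qquad T_g(b,\gamma)=[\hbar^{2g-2}]\,\log\Big[e^{\frac12\sum b_{kl}\partial_{u_k}\partial_{u_l}}\,e^{\hbar P(u)}\Big]_{u=0}.$$

**Lemma 6.1.** *For $g\ge2$, the number $F_g$ is a polynomial in $b$ of degree at most $3g-3$. Its homogeneous part of degree $3g-3$ is $T_g(b,\gamma)$.*

*Proof.* Adding $\sum b_{kl}\eta_k\eta_l$ to $B_R$ multiplies $\mathcal W$ by $\exp(\frac12\sum b_{kl}\partial_{\eta_k}\partial_{\eta_l})$. By Theorem 2.1 and Wick's formula, $F_g$ is a sum over connected graphs. Their edges carry $b$, and their vertices carry the polynomials $F_{g_v,n_v}(\sum u_k\langle\eta_k\rangle)$ computed with $B_R$. These graphs satisfy $\sum_v(2g_v-2+n_v)=2g-2$.

Whenever $2g_v-2+n_v>0$, we have $n_v\le3(2g_v-2+n_v)$, with equality only for $(g_v,n_v)=(0,3)$. Hence there are at most $3g-3$ edges, and this number is reached exactly when all vertices carry $F_{0,3}$.

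By $(\ast)$, we have $F_{0,3}=\sum_at_{a,1}^3/(6y_{a,1})$. Near $p_a$, $Y\sim\varkappa\zeta$ with $\varkappa^2=R'(a)/2$. Thus $\langle\eta_k\rangle_{a,1}=\ell_k(a)/\varkappa$ and $y_{a,1}=\varkappa Q(a)$. This gives $F_{0,3}(\sum u_k\langle\eta_k\rangle)=P(u)$, and the lemma follows. ∎

We now encode a permanent by a cubic form. Let $(m_{ij})$ be a matrix of zeros and ones, of size $d\ge2$. Take $6d$ variables $X_i,\bar X_i,U_i,\bar U_i,V_i,\bar V_i$, with $i\in\mathbb Z/d\mathbb Z$. Let $\mathbb E$ be the linear form on polynomials given by Wick's formula, where
$$\mathbb E(X_i\bar X_i)=\mathbb E(U_i\bar U_i)=\mathbb E(V_i\bar V_i)=1$$
and all other pairs have covariance $0$. Define
$$\Pi=\sum_i\bar V_iU_iV_{i+1}+\sum_i\bar U_iX_i\sum_jm_{ij}\bar X_j .$$

**Lemma 6.2.** *We have $\mathbb E(e^{\hbar\Pi})=1+\hbar^{2d}\operatorname{per}(m)+O(\hbar^{4d})$.*

*Proof.* Expand the exponential. Suppose that the $i$th term of the first sum is used $k_i$ times, and the $i$th term of the second sum $k_i'$ times. A nonzero expectation requires as many $V_i$ as $\bar V_i$, so that all $k_i$ equal some $k$. It also requires as many $U_i$ as $\bar U_i$, so that $k_i'=k$.

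The power of $\hbar$ is then $2dk$. For $k=1$, the contribution is $\mathbb E\big(\prod_iX_i\sum_jm_{ij}\bar X_j\big)=\operatorname{per}(m)$. ∎

*Proof of Theorem 1.2.* The identity
$$\alpha\beta\delta=\frac1{24}\sum_{\epsilon,\epsilon'=\pm1}\big(\epsilon\epsilon'(\alpha+\epsilon\beta+\epsilon'\delta)\big)^3$$
allows us to write $\Pi=\frac1{24}\sum_{a=1}^G\mathcal L_a^3$. Here the $\mathcal L_a$ are linear forms with coefficients in $\{0,\pm1\}$, and $G\le4(d+d^2)$.

Set $b_{kl}=\mathbb E(\mathcal L_k\mathcal L_l)$ and $g=d+1$. Let $\gamma(s)$ be the vector whose first $G$ entries are $1/4$ and whose other entries are $s$. For $s=0$ we have $P=\sum_{a\le G}u_a^3/24$, so that Lemma 6.2 gives
$$T_g(b,\gamma(0))=\operatorname{per}(m).$$

Now $T_g(b,\gamma(s))$ is a polynomial in $s$ of degree at most $2g-2$. It therefore suffices to find its values at $s=1,\dots,2g-1$. For each such $s$, Lagrange interpolation yields a polynomial $Q$ that realizes $\gamma(s)$. By Lemma 6.1, we obtain $T_g(b,\gamma(s))$ by interpolation from the values of $F_g$ for the matrices $jb$, with $0\le j\le3g-3$.

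The permanent is thus computed from $O(d^2)$ values of $F_g$, on inputs of size polynomial in $d$. Computing the permanent of a matrix of zeros and ones is #P-hard [V], and the theorem follows. ∎

**Remark 6.3.** Theorem 1.1 uses the fact that $B$ comes from a compact curve. It does not cover local recursions with an arbitrary kernel, such as those attached to general semisimple cohomological field theories. We do not know whether these can be computed in polynomial time when $N$ is fixed.

## 7. A verification at first order

We conclude by comparing Theorem 3.3 with the recursion, and by watching the theta function cancel. The series $\Theta$ is even. Let $\vartheta_a$ be its Hessian form at $0$, evaluated on the vector $(\langle\eta_k\rangle_{a,1})_k$.

The kernel $S$ is antisymmetric, and Lemma 3.1 with one pair of points gives, on $U_a$,
$$S(z,w)=\frac1{z-w}+\frac{B_{a1,a1}+\vartheta_a}2\,(z-w)+\cdots .$$
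By (4), the coefficient of $\hbar$ in $\det(1+AM)$ is
$$\sum_a\frac{5M_{(a,2),(a,0)}-7M_{(a,1),(a,1)}+5M_{(a,0),(a,2)}}{24\,y_{a,1}}=\sum_a\frac1{y_{a,1}}\Big(\frac{t_{a,1}^3}6+\frac{t_{a,3}}8+\frac{B_{a1,a1}+\vartheta_a}2\,t_{a,1}\Big).$$
Applying $1/\Theta(\partial_\eta)$ removes precisely the term in $\vartheta_a$.

After the shift by $-\rho/\hbar$, one more term contributes to order $\hbar$. It is the monomial $\frac58\hbar^2t_{a,1}t_{a,5}/y_{a,1}^2$, in which $t_{a,5}$ is replaced by $-y_{a,3}/(5\hbar)$. We obtain
$$\omega_{0,3}=\sum_a\frac{\xi_{a,1}(z_1)\xi_{a,1}(z_2)\xi_{a,1}(z_3)}{y_{a,1}},\qquad \omega_{1,1}=\sum_a\bigg(\frac{\xi_{a,3}}{8y_{a,1}}+\Big(\frac{B_{a1,a1}}{2y_{a,1}}-\frac{y_{a,3}}{8y_{a,1}^2}\Big)\xi_{a,1}\bigg).$$
These are the expressions given by the residues in (1).
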